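# The Perron solution for elliptic systems with complex critical lower-order terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt, ter Elst and Sauter constructed a Perron solution on arbitrary bounded open sets for scalar elliptic equations with bounded coefficients and real drift. They asked whether the drift may be complex. We show that it may. More generally, we treat systems with real diagonal principal part and arbitrary complex coupling in all lower-order terms. For $d\ge3$ these terms may lie in the critical spaces $L^{d,1}$, $L^{d,q}$ with $q<\infty$, and $L^{d/2,1}$. This is optimal in the Lorentz scale: unlike in the real case, an arbitrarily small drift in $L^{d,\infty}$ can destroy solvability. We also show that the Perron solution is an arbitrarily small $H^1_0$-perturbation of a continuous extension that depends linearly and boundedly on the data.

## 1. Introduction

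Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a non-empty bounded open set with boundary $\Gamma$. We study the Dirichlet problem with continuous data for
$$-\operatorname{div}(a\nabla u+bu)+c\cdot\nabla u+Vu=0 .$$

### Known results

For real equations satisfying the maximum principle, the theory goes back to Littman, Stampacchia and Weinberger [LSW] and Stampacchia [St].

Arendt and ter Elst [AE] (for Wiener regular sets) and Arendt, ter Elst and Sauter [AES] (for arbitrary sets) assume instead that $0$ is not a Dirichlet eigenvalue. They treat one equation with bounded coefficients and real $a$, and require $c$ to be real or $\operatorname{Im}c\in W^{1,\infty}$. Whether complex $c\in L^\infty$ is admissible is left open in [AES, Remark 1.7].

It is also proved in [AES] that each $\varphi\in C(\Gamma)$ has a continuous extension differing from the Perron solution by an element of $H^1_0$. That construction is nonlinear in $\varphi$. It is the basis of the recent paper [ADS].

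Critical coefficients have been treated for *real scalar* equations with $d\geq 3$. Mourgoglou [Mo] proves a Wiener-type criterion when $c\in L^{d,q}$ or $|c|^2$ is in the Kato class, with Dini–Kato conditions on $b$ and $V$. Sakellaris [Sa] proves global $L^\infty$ bounds for $b\in L^{d,1}$, $V\in L^{d/2,1}$ and $c\in L^{d,q}$, including $q=\infty$ when the norm of $c$ is small. Chen and Zhao [CZ] treat systems coupled through the zero-order term only.

### Setting

By a *real operator* we mean a scalar operator $L=-\operatorname{div}(a\nabla\,\cdot)$, where $a$ is real and measurable, $a\xi\cdot\xi\ge\lambda|\xi|^2$ and $|a\xi|\le|\xi|/\lambda$. Symmetry is not assumed. We extend $a$ by the identity outside $\Omega$, and all other coefficients by zero.

Let $L_1,\dots,L_m$ be real operators, possibly all different. Let $b_k,c_k,V:\Omega\to\mathbb C^{m\times m}$. For $u:\Omega\to\mathbb C^m$ put $\mathcal Au=\mathbf Lu+Nu$, where
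$$\mathbf Lu=(L_1u_1,\dots,L_mu_m),\qquad Nu=-\sum_{k}\partial_k(b_ku)+\sum_kc_k\partial_ku+Vu .$$
We omit the target space from the notation for function spaces.

If $d\ge3$, fix $q\in[2,\infty)$ and define
$$\|f\|_{\mathcal K}=\sup_x\int\frac{|f(y)|}{|x-y|^{d-2}}\,dy,\qquad 
\|f\|_{\mathcal B}=\sup_x\int_0^\infty\Big(r^{2-d}\int_{B(x,r)}|f|^2\Big)^{1/2}\frac{dr}r,$$
$$\|f\|_{\mathcal C}=\inf_{f=f_1+f_2}\Big(\|f_1\|_{L^{d,q}}+\big\||f_2|^2\big\|_{\mathcal K}^{1/2}\Big).$$
If $d=2$, fix $p\in(2,\infty)$ and let $\mathcal B=\mathcal C=L^p$ and $\mathcal K=L^{p/2}$. Our hypotheses are:

**(H)** The coefficients $b$, $c$, $V$ are limits of bounded functions in $\mathcal B$, $\mathcal C$, $\mathcal K$ respectively.

**(S)** If $u\in H^1_0(\Omega)$ and $\mathcal Au=0$, then $u=0$.

Bounded coefficients satisfy (H). For $d\ge3$, so do
$$b\in L^{d,1},\qquad c\in L^{d,q}\ \ (\text{any }q<\infty),\qquad V\in L^{d/2,1}.$$
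In particular $c\in L^d$ is allowed. The functions $|c|^2$ and $V$ may also be in the Kato class.

### New results

**Theorem 1.** *Assume (H) and (S).*

*(a) There is a unique bounded linear map $T:C(\Gamma)\to C_b(\Omega)$ such that $T\varphi\in H^1_{\rm loc}(\Omega)$ and $\mathcal AT\varphi=0$ for all $\varphi$, and $\Phi-T(\Phi|_\Gamma)\in H^1_0(\Omega)$ for all $\Phi\in C(\overline\Omega)\cap H^1(\Omega)$.*

*(b) If $T_0$ is the corresponding map for $\mathbf L$, then $T-T_0$ is compact from $C(\Gamma)$ into $C_b(\Omega)\cap H^1_0(\Omega)$.*

*(c) A point $z\in\Gamma$ satisfies $\lim_{x\to z}T\varphi(x)=\varphi(z)$ for all $\varphi$ if and only if it is Wiener regular, that is, regular for the Laplacian.*

*(d) $T\varphi$ is the only $u\in C_b(\Omega)\cap H^1_{\rm loc}(\Omega)$ with $\mathcal Au=0$ and $\lim_{x\to z}u(x)=\varphi(z)$ for quasi every $z\in\Gamma$.*

*(e) Let $\Omega_n\subset\Omega$ be open sets that eventually contain each compact subset of $\Omega$. Then (S) holds on $\Omega_n$ for large $n$, and $T^{\Omega_n}(\Phi|_{\partial\Omega_n})\to T(\Phi|_\Gamma)$ locally uniformly for every $\Phi\in C(\overline\Omega)$.*

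**Theorem 2.** *Assume (H) and (S), and let $\varepsilon>0$. There is a linear map $E:C(\Gamma)\to C(\overline\Omega)$ with $\|E\|\le\max(1,\|T\|)$ such that for all $\varphi$*
$$E\varphi|_\Gamma=\varphi,\qquad E\varphi-T\varphi\in H^1_0(\Omega),\qquad\|\nabla(E\varphi-T\varphi)\|_2\le\varepsilon\|\varphi\|_\infty .$$
*If $T$ is positive, so is $E$. Moreover $\mathcal AE\varphi\in H^{-1}(\Omega)$, and $T\varphi\in H^1(\Omega)$ if and only if $\varphi$ has an extension in $C(\overline\Omega)\cap H^1(\Omega)$.*

These theorems contain Theorems 1.1, 1.2, 1.3, 1.5 and Corollary 1.4 of [AES], and show that all of them hold for complex drifts. Theorem 2 strengthens [AES, Theorem 1.3] even for the Laplacian, where $E$ is a positive linear isometry.

**Theorem 3.** *Let $d\ge3$ and $\varepsilon>0$. There are a bounded connected Wiener regular open set $\Omega$, a drift $c\in C^\infty(\Omega;\mathbb C^d)$ and $\Phi\in C_c^\infty(\mathbb R^d)$ such that:*

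- *$\|c\|_{L^{d,\infty}}<\varepsilon$, and $c$ is an $L^{d,\infty}$-limit of bounded functions;*
- *$\mathcal A=-\Delta+c\cdot\nabla$ is coercive on $H^1_0(\Omega)$;*
- *the solution $u\in\Phi+H^1_0(\Omega)$ of $\mathcal Au=0$ is unbounded, and no solution in $C_b(\Omega)\cap H^1_{\rm loc}(\Omega)$ has boundary limits $\Phi$ quasi everywhere.*

*Consequently, for $q_1,q_2,q_3\in[1,\infty]$, Theorem 1(a) holds for all $\Omega$ and all operators satisfying (S) with complex $b\in L^{d,q_1}$, $c\in L^{d,q_2}$, $V\in L^{d/2,q_3}$ if and only if $q_1=q_3=1$ and $q_2<\infty$.*

Thus the real result of [Sa] for small $L^{d,\infty}$ drifts has no complex analogue. The necessity of $q_1=q_3=1$ is already known in the real case [Sa]. We make no endpoint claim for $d=2$.

The main tool is the following estimate, which takes the place of the maximum principle.

**Theorem 4.** *Let $L,L'$ be real operators. Let $U\in H^1_{\rm loc}(\Omega)$ be real and bounded with $L'U\ge0$, and let $c\ge0$ be a function in $\mathcal C$. Then $c|\nabla U|\in H^{-1}(\Omega)$ and*
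$$\|L^{-1}(c|\nabla U|)\|_\infty\le C\|c\|_{\mathcal C}\|U\|_\infty .$$
*Here $L^{-1}=L_\Omega^{-1}:H^{-1}(\Omega)\to H^1_0(\Omega)$. For $d\ge3$, $C$ depends only on $d,\lambda,q$. For $d=2$ it depends only on $\lambda$, $p$ and an upper bound for $\operatorname{diam}\Omega$.*

## 2. Preliminaries

Fix $\rho\ge\operatorname{diam}\Omega$. Implicit constants depend only on $d,m,\lambda,p,q,\rho$. Sub- and supersolutions are weak ones in $H^1_{\rm loc}$, and infima are essential infima.

### Quoted results

Let $L$ be a real operator. From [GT, Chapter 8] we use the weak maximum principle, the De Giorgi–Nash estimate, Harnack's inequality, and the boundedness of $L^{-1}:L^s\to L^\infty$ for $s>d/2$. We also use the following.

**(F1)** [GT, Theorem 8.18] If $d\geq3$, $1\le s<d/(d-2)$ and $h\ge0$ is a supersolution in $B(0,16)$, then $\|h\|_{L^s(B(0,6))}\le C_s\inf_{B(0,3)}h$.

**(F2)** [GW] For $d\ge3$, $L^{-1}$ has a kernel $G$ with $0\le G(x,y)\lesssim|x-y|^{2-d}$. If $|x-y|\le\frac12\operatorname{dist}(y,\Gamma)$, then also $G(x,y)\gtrsim|x-y|^{2-d}$. The constants depend only on $d,\lambda$. The function $G(x,\cdot)$ solves the transposed equation off $x$, and $\zeta G(x,\cdot)\in H^1_0(\Omega)$ for $\zeta\in C_c^\infty(\mathbb R^d\setminus\{x\})$.

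**(F3)** [AES, Theorems 1.1, 1.2, 3.2] Parts (a), (c), (e) of Theorem 1 hold for $\mathcal A=L$. By the weak maximum principle, the solution operator $T^L$ is positive and $T^L1=1$.

**(F4)** [AES, Corollary 3.5] The function $L^{-1}1\in C_b(\Omega)$ tends to $0$ at each Wiener regular point. By Kellogg's theorem, quasi every point of $\Gamma$ is Wiener regular.

**(F5)** [AES, Corollary 3.11] If $u\in C_b(\Omega)\cap H^1_{\rm loc}(\Omega)$, $Lu\in H^{-1}(\Omega)$ and $u$ tends to $0$ at quasi every point of $\Gamma$, then $u\in H^1_0(\Omega)$.

### The coefficient norms

The three norms are monotone in $|f|$, and are dominated by $\|f\|_s$ for some finite $s$. Hence the approximants in (H) may be taken in $C_c^\infty(\Omega)$. Hölder's inequality and a dyadic decomposition give $\|f\|_1\lesssim\|f\|_{\mathcal K}$ and
$$\|f\|_2+\sup_{x,r}\Big(r^{2-d}\int_{B(x,r)}|f|^2\Big)^{1/2}\lesssim\|f\|_{\mathcal C}\lesssim\|f\|_{\mathcal B}.\tag{1}$$
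For $\psi\in H^1_0(\Omega)$ we have the standard form bounds
$$\|f\psi\|_2\lesssim\|f\|_{\mathcal C}\|\nabla\psi\|_2,\qquad\int|f||\psi|^2\lesssim\|f\|_{\mathcal K}\|\nabla\psi\|_2^2.\tag{2}$$
For $d=2$ they follow from Sobolev's inequality. For $d\ge3$ the second is Schur's test for $|f|^{1/2}(-\Delta)^{-1}|f|^{1/2}$. The first follows from it and from the Sobolev–Lorentz inequality $\|f\psi\|_2\lesssim\|f\|_{L^{d,\infty}}\|\nabla\psi\|_2$.

Let $d\ge3$. Since $|x|^{2-d}\in L^{d/(d-2),\infty}$, we have $\|f\|_{\mathcal K}\lesssim\|f\|_{L^{d/2,1}}$. Writing $f^*$ for the decreasing rearrangement, we have $\|f\|_{L^2(B)}\lesssim\int_0^{|B|}t^{-1/2}f^*(t)\,dt$, and Fubini's theorem gives $\|f\|_{\mathcal B}\lesssim\|f\|_{L^{d,1}}$. So the Lorentz classes listed above satisfy (H).

### A multiplier seminorm

For $u\in H^1_{\rm loc}(\Omega)$ put
$$[u]=\sup\{\|\psi\nabla u\|_2:\ \psi\in C_c^\infty(\Omega),\ \|\nabla\psi\|_2\le1\}.$$
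Suppose $u$ is bounded and $[u]<\infty$. By density, every $\psi\in H^1_0(\Omega)$ satisfies
$$\psi u\in H^1_0(\Omega),\qquad\|\psi\nabla u\|_2\le[u]\,\|\nabla\psi\|_2.\tag{3}$$
Hence $\|c|\nabla u|\|_{H^{-1}}\le\|c\|_2[u]$ for $c\in L^2$. Using also $\int|V||\psi|\le\|V\|_1^{1/2}(\int|V||\psi|^2)^{1/2}$, we obtain
$$\|Nu\|_{H^{-1}}\lesssim\kappa\,(\|u\|_\infty+[u]),\qquad\kappa:=\|b\|_{\mathcal B}+\|c\|_{\mathcal C}+\|V\|_{\mathcal K}.\tag{4}$$
If $U$ is a bounded supersolution of a real operator, testing with $\psi^2(\|U\|_\infty-U)$ gives Caccioppoli's inequality
$$[U]\le C(\lambda)\|U\|_\infty.\tag{5}$$

**Lemma 5.** *If $p>d$, $0\le c\in L^p(\Omega)$, $u$ is bounded and $[u]<\infty$, then $\|L^{-1}(c|\nabla u|)\|_\infty\lesssim\|c\|_p[u]$.*

*Proof.* Let $v=L^{-1}(c|\nabla u|)\ge0$ and $D_k=\{v>k\}$ for $k\ge0$. Testing with $(v-k)^+$ and using (3) gives
$$\lambda\|\nabla(v-k)^+\|_2\le[u]\|c\|_{L^2(D_k)}\le[u]\|c\|_p|D_k|^{1/2-1/p}.$$
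The $W^{1,1}$ Sobolev inequality gives $\|(v-k)^+\|_1\lesssim|D_k|^{1/2+1/d}\|\nabla(v-k)^+\|_2$. So $(l-k)|D_l|\lesssim[u]\|c\|_p|D_k|^{1+1/d-1/p}$ for $l>k$. The exponent exceeds $1$, and Stampacchia's iteration [St, Lemme 4.1] yields $v\lesssim[u]\|c\|_p|\Omega|^{1/d-1/p}$. ∎

Together with (5), this proves Theorem 4 for $d=2$.

## 3. Proof of Theorem 4 for $d\ge3$

In this section constants depend only on $d,\lambda,q$. Given $x$ and $R$, write $r_j=2^{-j}R$ and $B_j=B(x,r_j)$.

**Lemma 6.** *Let $B$ be a ball and let $z\in H^1(\Omega\cap B)$ be a subsolution of a real operator. If $0\le z\le v$ for some $v\in H^1_0(\Omega)$, then the extension of $z$ by zero is a subsolution in $B$.*

*Proof.* Let $0\le\zeta\in C_c^\infty(B)$. Since $0\le\zeta z\le\zeta v\in H^1_0(\Omega\cap B)$, we have $\zeta z\in H^1_0(\Omega\cap B)$. So the extension lies in $H^1_{\rm loc}(B)$. Likewise $\zeta\min(z/t,1)$ is an admissible test function for $t>0$. It gives $\int\min(z/t,1)\,a\nabla z\cdot\nabla\zeta\le0$. Let $t\downarrow0$. ∎

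The next lemma uses the comparison of Green functions introduced in [LSW].

**Lemma 7.** *Let $0\le W\in H^1(B_0)$ be an $L$-supersolution. There is an $L'$-supersolution $P\in H^1(B_0)$ with $W\le P\le C_0W$ on $B_5$, where $C_0=C_0(d,\lambda)\ge1$.*

*Proof.* Take $\zeta\in C_c^\infty(B_3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_4$. Then $\nu=\zeta\,LW$ is a positive measure in $H^{-1}(B_0)$. By duality, $W_1=L_{B_0}^{-1}\nu$ and $W_1'=(L'_{B_0})^{-1}\nu$ are the Green potentials of $\nu$. So (F2) gives $W_1\approx W_1'$ on $B_3$.

The function $W-W_1$ is a supersolution in $B_0$, and it is nonnegative by the weak maximum principle. It is a solution in $B_4$, so by Harnack's inequality it is comparable on $B_5$ to a constant $k\ge0$. Take for $P$ a suitable multiple of $W_1'+k$. ∎

The single-scale estimates in the next lemma are of a classical type, see [GZ, GW]. What matters here is that their constants telescope.

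**Lemma 8.** *Let $S$ be a bounded supersolution of a real operator in $B_0$. For $j\ge4$ put*
$$S_j=S-\inf_{B_{j-4}}S,\qquad\omega_j=\inf_{B_j}S-\inf_{B_{j-4}}S\ge0 .$$
*Then $\sum_j\omega_j\le8\|S\|_\infty$. For all $t>0$ and all measurable $D\subset B_j$,*
$$\int_{B_{j-1}}|\nabla\min(S_j,t)|^2+r_j^{-2}\min(S_j,t)^2\lesssim t\,\omega_jr_j^{d-2},\tag{6}$$
$$\int_D|\nabla S|\lesssim\omega_jr_j^{d-2}|D|^{1/d}.\tag{7}$$

*Proof.* The sum telescopes. For the rest, rescale so that $B_j=B(1):=B(0,1)$. Put $h=S_j+\epsilon$ and $\omega=\omega_j+\epsilon$, and let $\epsilon\downarrow0$ at the end.

Let $s=1+1/d$. By (F1), $\|h\|_{L^s(B(6))}\lesssim\omega$. Testing with $\zeta^2h^{1-s}$, for a cutoff $\zeta$ between $B(4)$ and $B(6)$, gives
$$\int_{B(4)}h^{-s}|\nabla h|^2\lesssim\int_{B(6)}h^{2-s}\lesssim\omega^{2-s}.$$
By Cauchy–Schwarz, $\int_{B(4)}|\nabla h|\lesssim\omega$. Testing with $\zeta(t-h)^+$, for a cutoff $\zeta$ between $B(2)$ and $B(4)$, gives
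$$\int_{B(2)\cap\{h<t\}}|\nabla h|^2\lesssim t\int_{B(4)}|\nabla h|\lesssim t\omega .$$
Also $\int_{B(2)}\min(h,t)^2\le t\int_{B(2)}h\lesssim t\omega$. This proves (6).

Sobolev's inequality now gives $|B(2)\cap\{h\ge t\}|\lesssim(\omega/t)^{d/(d-2)}$. Hence
$$|B(2)\cap\{|\nabla h|>\tau\}|\lesssim(\omega/t)^{d/(d-2)}+t\omega/\tau^2 .$$
With $t=\omega(\tau/\omega)^{(d-2)/(d-1)}$, both terms equal $(\omega/\tau)^{d/(d-1)}$. Therefore
$$\int_D|\nabla h|\lesssim\int_0^\infty\min\big(|D|,(\omega/\tau)^{d/(d-1)}\big)\,d\tau\lesssim\omega|D|^{1/d}.\qquad∎$$

We now prove Theorem 4. We may assume $0\le U\le1$. By (3) and (5), $c|\nabla U|\in H^{-1}$, and its truncations converge to it weakly in $H^{-1}$. So it suffices to bound $v=L^{-1}f$ for bounded $f$ with $0\le f\le c|\nabla U|$.

If open sets $\Omega_n\Subset\Omega$ increase to $\Omega$, then $L_{\Omega_n}^{-1}f\to v$ in $H^1_0(\Omega)$ by Céa's lemma. So we may also assume $U\in H^1(\Omega)$. The function $v$ is bounded and continuous. Let $M=\sup v$, and assume $M>0$.

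**Step 1: choice of a ball.** Put $\delta=1/(8C_0)$. Choose $x\in\Omega$ with $v(x)>(1-\delta)M$, and let $g=G(x,\cdot)$, extended by zero. By continuity there is $R>0$ such that
$$\int_{B_0}gf=\delta M.\tag{8}$$
Let $v_1=L^{-1}(f1_{\Omega\setminus B_0})$, extended by zero. Then $0\le v_1\le M$ and $v_1(x)>(1-2\delta)M$. By Lemma 6, $W=1-v_1/M$ is an $L$-supersolution in $B_0$. It is continuous at $x$, with $W(x)<2\delta$. Lemma 7 gives an $L'$-supersolution $P$ with
$$W\le P\le C_0\ \text{ on }B_5,\qquad\inf_{B_j}P\le\tfrac14\quad(j\ge5).$$

**Step 2: extension of $U$ across the boundary.** On $\Omega\cap B_5$, the function $z=(2-2P-U)^+$ is an $L'$-subsolution, and $z\le2(1-W)=2v_1/M$. Extend $z$ by zero. By Lemma 6, $S=2-z$ is an $L'$-supersolution in all of $B_5$, with $0\le S\le2$. Where $P\le\frac12$ we have $S=2P+U$. Hence
$$\nabla U=\nabla S-2\nabla P\quad\text{a.e. on }\Omega\cap B_5\cap\{P\le\tfrac12\}.\tag{9}$$
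Apply Lemma 8 to $S$ and to $P$ in $B_5$. For $j\ge9$, let $\omega_j$ be the sum of the two numbers that it assigns to $B_j$. Put $\omega_j=1$ for $0\le j\le8$. Then $\sum_j\omega_j\lesssim1$.

**Step 3: estimates on annuli.** Let $H=g|\nabla U|$ and $A_j=\Omega\cap(B_j\setminus B_{j+1})$. We claim that, for $j\ge0$ and measurable $D\subset A_j$,
$$\int_{A_j}H^2\lesssim\omega_jr_j^{2-d},\qquad\int_DH\lesssim\omega_j|D|^{1/d}.\tag{10}$$

Let $\psi\in H^1(\mathbb R^d)\cap L^\infty$ be real and supported in $B_{j-1}\setminus\overline{B_{j+2}}$. Then $\psi g\in H^1_0(\Omega)$, and testing the equation for $g$ with $\psi^2g$ gives $\|\psi\nabla g\|_2\lesssim\|g\nabla\psi\|_2$. By (3), (5) and (F2),
$$\|\psi H\|_2\lesssim\|\nabla(\psi g)\|_2\lesssim r_j^{2-d}\|\nabla\psi\|_2.\tag{11}$$
Let $\zeta_j$ be a smooth cutoff supported in this annulus, equal to $1$ on $B_j\setminus B_{j+1}$, with $|\nabla\zeta_j|\lesssim1/r_j$. For $j\le8$, (10) follows from (11) with $\psi=\zeta_j$ and Cauchy–Schwarz.

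Let $j\ge9$ and $Z_j=A_j\cap\{P>\frac12\}$. On $A_j\setminus Z_j$ we have $H\lesssim r_j^{2-d}(|\nabla S|+|\nabla P|)$ by (9). On this set both bounds follow from (7) and from (6) with $t=C_0+2$.

For $Z_j$, take
$$\psi=4\zeta_j\min\big(P-\inf_{B_{j-4}}P,\tfrac14\big).$$
Then $\psi=1$ on $Z_j$, and $\|\nabla\psi\|_2^2\lesssim\omega_jr_j^{d-2}$ by (6). By (11) and Sobolev's inequality,
$$\int_{Z_j}H^2\lesssim\omega_jr_j^{2-d},\qquad|Z_j|^{1-2/d}\lesssim\omega_jr_j^{d-2}.$$
For $D\subset Z_j$ it follows that $\int_DH\le\|H\|_{L^2(Z_j)}|Z_j|^{1/2-1/d}|D|^{1/d}\lesssim\omega_j|D|^{1/d}$. This proves (10).

**Step 4: summation.** By (8), $\delta M\le\sum_j\int_{A_j}cH$. Let $c\le f_1+f_2$ with $f_1,f_2\ge0$. By (10) and Cauchy–Schwarz,
$$\sum_j\int_{A_j}f_2H\lesssim\sum_j\omega_j^{1/2}\Big(r_j^{2-d}\int_{A_j}f_2^2\Big)^{1/2}\lesssim\|f_2^2\|_{\mathcal K}^{1/2}.$$

For $f_1$, put $\gamma_k=r_kf_1^*(|B_k|)$, so that $\|\gamma\|_{\ell^q}\lesssim\|f_1\|_{L^{d,q}}$. For $k=j+l$ with $l\ge0$, (10) gives
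$$\int_0^{|B_k|}(H1_{A_j})^*\lesssim r_k\min\big(\omega_j,\ \omega_j^{1/2}2^{-l(d-2)/2}\big)\le r_k\,\omega_j^{1-1/q}\,2^{-l(d-2)/q}.$$
The last step uses $\min(\alpha,\beta)\le\alpha^{1-2/q}\beta^{2/q}$. By the Hardy–Littlewood rearrangement inequality,
$$\sum_j\int_{A_j}f_1H\le\sum_j\sum_{k\ge j}f_1^*(|B_{k+1}|)\int_0^{|B_k|}(H1_{A_j})^*\lesssim\sum_{l\ge0}2^{-l(d-2)/q}\sum_j\gamma_{j+l+1}\,\omega_j^{1-1/q}.$$
Hölder's inequality in $j$ bounds this by a constant times $\|\gamma\|_{\ell^q}$. Hence $M\lesssim\|c\|_{\mathcal C}$. ∎

## 4. Proof of Theorem 1

Let $X$ be the space of bounded $u\in H^1_{\rm loc}(\Omega)$ with $[u]<\infty$ and
$$\|u\|_X:=\|u\|_\infty+[u]+\max_i\ \sup_{f\ge0,\ \|f\|_{\mathcal C}\le1}\|L_i^{-1}(f|\nabla u|)\|_\infty<\infty .$$
This is a norm because each $L_i^{-1}$ preserves positivity.

The space $X$ is complete. Indeed, a Cauchy sequence $(u_n)$ converges uniformly and in $H^1_{\rm loc}$ to some $u$, and $[u_n-u]\to0$ by Fatou's lemma. Then $f|\nabla(u_n-u_l)|\to f|\nabla(u_n-u)|$ in $H^{-1}$ as $l\to\infty$, so the bound for the last term also passes to the limit.

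By (5) and Theorem 4,
$$\|U\|_X\lesssim\|U\|_\infty\quad\text{for every bounded supersolution $U$ of any }L_i.\tag{12}$$
For $v\in X\cap H^1_0(\Omega)$ write $\|v\|_*=\|v\|_X+\|\nabla v\|_2$.

Put $w=\sum_iL_i^{-1}1\in C_b(\Omega)\cap H^1_0(\Omega)$. It plays the role of a Bouligand barrier. Let $Y$ be the closed subspace of those $v\in C_b(\Omega)$ for which $v(x_n)\to0$ whenever $w(x_n)\to0$.

**Lemma 9.** *We have*
$$\|L_i^{-1}(\operatorname{div}F+f)\|_*\lesssim\|F\|_{\mathcal B}+\|f\|_{\mathcal K},\qquad\|\mathbf L^{-1}(c\cdot\nabla u)\|_*\lesssim\|c\|_{\mathcal C}\|u\|_X.$$
*If $F$ and $f$ are bounded, then $L_i^{-1}(\operatorname{div}F+f)\in Y$.*

*Proof.* The gradient bounds follow as in (4). Write $L=L_i$.

Let $f_0$ be either $f$ or the $i$-th component of $c\cdot\nabla u$. In the first case $\|L^{-1}|f_0|\|_\infty\lesssim\|f\|_{\mathcal K}$, by (F2) if $d\ge3$ and by the $L^{p/2}\to L^\infty$ bound if $d=2$. In the second case $\|L^{-1}|f_0|\|_\infty\lesssim\|c\|_{\mathcal C}\|u\|_X$ by the definition of $X$. Split the real and imaginary parts of $f_0$ into positive and negative parts. This writes $L^{-1}f_0$ as a combination of four supersolutions lying between $0$ and $L^{-1}|f_0|$, and (12) applies.

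It remains to treat $v=L^{-1}\operatorname{div}F$ with $F$ real. Let $B^*$ be a ball of radius $3\rho$ centred in $\Omega$, and let $v_0=L_{B^*}^{-1}\operatorname{div}F$. Then $\|v_0\|_{H^1(B^*)}\lesssim\|F\|_2$. For $x\in\Omega$ and $r\le\rho$ put
$$e(r)=r^{1-d/2}\|\nabla v_0\|_{L^2(B(x,r))},\qquad\phi(r)=r^{1-d/2}\|F\|_{L^2(B(x,r))}.$$
Compare $v_0$ with its $L$-harmonic replacement in $B(x,r)$. The gradient of the difference has $L^2$ norm $\lesssim\|F\|_{L^2(B(x,r))}$. The De Giorgi–Nash estimate for the replacement then gives, with some $\alpha>0$,
$$e(\theta r)\le C\theta^\alpha e(r)+C_\theta\,\phi(r)\qquad(0<\theta<1).$$
Fix $\theta$ with $C\theta^\alpha\le\frac12$ and sum:
$$\sum_{j\ge0}e(\theta^j\rho)\lesssim e(\rho)+\sum_{j\ge0}\phi(\theta^j\rho)\lesssim\|F\|_{\mathcal B}.$$

By Poincaré's inequality, consecutive averages of $v_0$ over the balls $B(x,\theta^j\rho)$ differ by $\lesssim e(\theta^j\rho)$. Hence $\|v_0\|_{L^\infty(\Omega)}\lesssim\|F\|_{\mathcal B}$. Testing with $\psi^2v_0$ gives
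$$\|\psi\nabla v_0\|_2\lesssim\|v_0\|_{L^\infty(\Omega)}\|\nabla\psi\|_2+\|F\psi\|_2,$$
so $[v_0]\lesssim\|F\|_{\mathcal B}$ by (1) and (2).

For $d=2$, Lemma 5 now controls the last term of $\|v_0\|_X$. For $d\ge3$ we use (F2) and the following consequence of (1), valid when $\|f\|_{\mathcal C}\le1$:
$$\int_\Omega|x-y|^{2-d}|f||\nabla v_0|\,dy\lesssim\sum_je(\theta^j\rho)\lesssim\|F\|_{\mathcal B}.$$
Thus $\|v_0\|_X\lesssim\|F\|_{\mathcal B}$. The function $v_0-v$ is $L$-harmonic in $\Omega$, and it is bounded by $\|v_0\|_{L^\infty(\Omega)}$ by the weak maximum principle. So (12) gives $\|v\|_X\lesssim\|F\|_{\mathcal B}$.

Finally, if $F,f\in C_c^\infty(\Omega)$, then $L^{-1}(\operatorname{div}F+f)$ is continuous and bounded in modulus by a multiple of $w$. So it lies in $Y$. For bounded $F,f$, approximate in $\mathcal B$ and $\mathcal K$. ∎

Define $K=\mathbf L^{-1}N$. By Lemma 9, $\|Ku\|_*\lesssim\kappa\|u\|_X$, with $\kappa$ as in (4).

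Given $\epsilon>0$, use (H) to split each coefficient into a small part and a $C_c^\infty$ part. As in [AES, Remark 1.7], a smooth drift can be rewritten by $c_k\partial_ku=\partial_k(c_ku)-(\partial_kc_k)u$. We obtain
$$K=K'+K'',\qquad\|K'u\|_*\le\epsilon\|u\|_X,\qquad K''u=\mathbf L^{-1}\big(\operatorname{div}(\beta u)+\gamma u\big),\tag{13}$$
with bounded $\beta,\gamma$ depending on $\epsilon$. By Lemma 9, $K''u\in Y$ and $\|K''u\|_*\le C_\epsilon\|u\|_s$ for some finite $s$. Since $Y$ is closed, $KX\subset Y$. Interpolating $L^s$ between $L^2$ and $L^\infty$ gives
$$\|Ku\|_*\le2\epsilon\|u\|_X+C_\epsilon'\|u\|_2.\tag{14}$$
A bounded sequence in $X$ is bounded in $L^\infty$ and in $H^1_{\rm loc}$, so it has a subsequence converging in $L^2(\Omega)$. By (14), $K$ is therefore compact from $X$ into $X\cap H^1_0(\Omega)$.

**Proof of (a) and (b).** If $u+Ku=0$, then $u\in H^1_0$ and $\mathcal Au=0$, so $u=0$ by (S). Hence $I+K$ is invertible on $X$. By (12), the map $T_0=\operatorname{diag}(T^{L_1},\dots,T^{L_m})$ is bounded from $C(\Gamma)$ into $X$. Define
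$$T=(I+K)^{-1}T_0,\qquad\text{so that}\qquad T-T_0=-KT=-(I+K)^{-1}KT_0 .\tag{15}$$
Applying $\mathbf L$ to $T\varphi+KT\varphi=T_0\varphi$ gives $\mathcal AT\varphi=0$. The operator $KT$ is compact with range in $Y\cap H^1_0$. With (F3), this gives (b) and the existence part of (a). By (S), two maps as in (a) agree on restrictions of smooth functions, and these are dense in $C(\Gamma)$.

**Proof of (c).** For smooth $\Phi$ we have $\Phi-T_0(\Phi|_\Gamma)=\mathbf L^{-1}\mathbf L\Phi\in Y$ by Lemma 9. By (15) and density,
$$\Phi-T(\Phi|_\Gamma)\in Y\qquad\text{for all }\Phi\in C(\overline\Omega).\tag{16}$$
If $z$ is Wiener regular, then $w(x)\to0$ as $x\to z$ by (F4). So $T\varphi(x)\to\varphi(z)$.

Conversely, suppose this limit relation holds at $z$ for all $\varphi$. Points have capacity zero, so there are $\Phi_n\in C_c^\infty(B(z,1/n))$ with $0\le\Phi_n\le1$, $\Phi_n(z)=1$ and $\|\Phi_n\|_{H^1}\to0$. The functions $h_n=T^{L_1}(\Phi_n|_\Gamma)$ are bounded in $X$ and tend to $0$ in $H^1(\Omega)$. Put $\varphi_n=(\Phi_n|_\Gamma,0,\dots,0)$. By (14) and (15), $\delta_n:=\|(T-T_0)\varphi_n\|_\infty\to0$. By assumption, $\liminf_{x\to z}h_n(x)\ge1-\delta_n$.

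Let $\varphi\in C(\Gamma)$ be scalar and let $\epsilon>0$. For large $n$ we have $|\varphi-\varphi(z)|\le\epsilon+2\|\varphi\|_\infty(1-\Phi_n)$ on $\Gamma$. Positivity of $T^{L_1}$ gives
$$\limsup_{x\to z}|T^{L_1}\varphi(x)-\varphi(z)|\le\epsilon+2\|\varphi\|_\infty\delta_n .$$
So $z$ is regular for $L_1$, and hence Wiener regular by (F3).

**Proof of (d).** By (c) and Kellogg's theorem, $T\varphi$ has the stated properties. Let $u$ be the difference of two functions with these properties. Test $\mathcal Au=0$ with $\psi^2u$, where $\psi\in C_c^\infty(\Omega)$ is real. With $I=\|\psi\nabla u\|_2$ and $J=\|u\|_\infty\|\nabla\psi\|_2$, the bounds (2) give $I^2\lesssim(1+\kappa)(IJ+J^2)$. Hence $[u]<\infty$. By (4), $\mathbf Lu=-Nu\in H^{-1}$. Applying (F5) to each component gives $u\in H^1_0$, and (S) gives $u=0$.

**Proof of (e).** Splitting the coefficients and using (2) gives Gårding's inequality
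$$\operatorname{Re}\langle\mathcal Av,v\rangle\ge\tfrac\lambda2\|\nabla v\|_2^2-C\|v\|_2^2\qquad(v\in H^1_0(\Omega)).$$
We claim that there is $C$ such that, for large $n$,
$$\|\nabla v\|_2\le C\|\mathcal Av\|_{H^{-1}(\Omega_n)}\qquad(v\in H^1_0(\Omega_n)).\tag{17}$$
Otherwise, along a subsequence there are $v_n\in H^1_0(\Omega_n)$ with $\|\nabla v_n\|_2=1$ and $\|\mathcal Av_n\|_{H^{-1}(\Omega_n)}\to0$. Every weak limit $v\in H^1_0(\Omega)$ solves $\mathcal Av=0$, so it vanishes. Then $v_n\to0$ in $L^2$, which contradicts Gårding's inequality. This proves (17), and with it (S) on $\Omega_n$.

Let $u_n$ and $h_n$ be the solutions on $\Omega_n$ with data $\Phi$, for $\mathcal A$ and $\mathbf L$ respectively. By (F3) and Caccioppoli's inequality, $h_n\to h=T_0(\Phi|_\Gamma)$ locally uniformly and in $H^1_{\rm loc}$. The functions $v_n=u_n-h_n$ satisfy $\mathcal Av_n=-Nh_n$ in $\Omega_n$, so they are bounded in $H^1_0(\Omega)$ by (4), (5) and (17). Any weak limit $v$ satisfies $\mathcal A(h+v)=0$, so $h+v=T(\Phi|_\Gamma)$ by (b) and (S). Thus $u_n\to T(\Phi|_\Gamma)$ in $L^2_{\rm loc}$.

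Formulas (13) and (14) hold on $\Omega_n$ with the same $\beta,\gamma$ and the same constants. By (14) with $\epsilon=\frac14$, the norms $\|u_n\|_{X(\Omega_n)}$ are bounded. Now write $u_n=h_n-K''u_n-K'u_n$ on $\Omega_n$. The first two terms are locally equicontinuous by the De Giorgi–Nash estimate, and the third is uniformly $O(\epsilon)$. As $\epsilon$ is arbitrary, $(u_n)$ is locally equicontinuous. So the convergence is locally uniform. ∎

## 5. Proof of Theorem 2

As in [AES, Section 4], we make successive small $H^1_0$ corrections. Here the cutoffs are built from $w$, so they do not depend on $\varphi$.

**Averages.** Fix a probability measure $\sigma$ with support $\Gamma$, and put
$$\Lambda_n\varphi(x)=\frac{\int e^{-n|x-y|}\varphi(y)\,d\sigma(y)}{\int e^{-n|x-y|}\,d\sigma(y)} .$$
Then $\|\Lambda_n\varphi\|_\infty\le\|\varphi\|_\infty$ and $\|\nabla\Lambda_n\varphi\|_\infty\lesssim n\|\varphi\|_\infty$. If $z\in\Gamma$ and $|x-z|<t$, the relative weight of $\{|y-z|\ge4t\}$ in this average is at most $e^{-nt}/\sigma(B(z,t))$. Hence
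$$\Lambda_n\varphi(x)\to\varphi(z)\quad\text{as }(n,x)\to(\infty,z).\tag{18}$$

**Cutoffs.** Let $w_n=\min(1,nw)\in H^1_0(\Omega)$. Fix $\zeta_n\in C_c^\infty(\Omega)$ with $0\le\zeta_n\le1$ and $\zeta_n=1$ where $\operatorname{dist}(\cdot,\Gamma)\ge1/n$. For real $\phi_n\in C_c^\infty(\Omega)$ put
$$\eta_n=(1-\zeta_n)\min(1,|w_n-\phi_n|).$$
This function has the following properties:

- $\eta_n\in C(\Omega)\cap H^1_0(\Omega)$ and $0\le\eta_n\le1$;
- $\eta_n=0$ where $\operatorname{dist}(\cdot,\Gamma)\ge1/n$;
- $\eta_n=\min(1,nw)$ outside a compact subset of $\Omega$;
- $[\eta_n]<\infty$, because $[w]<\infty$ by (5).

Taking $\phi_n$ close to $w_n$ in $H^1_0$ makes $\|\nabla\eta_n\|_2$ as small as we wish.

**Construction.** Put $E_0=T$ and $E_n=(1-\eta_n)E_{n-1}+\eta_n\Lambda_n$, where $\eta_n$ is chosen as follows. By induction and the product rule, there is $M_n>0$, depending on $\eta_1,\dots,\eta_{n-1}$ but not on $\varphi$, such that $D_n=(\Lambda_n-E_{n-1})\varphi$ satisfies
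$$\|D_n\|_\infty+[D_n]\le M_n\|\varphi\|_\infty .$$
Choose $\eta_n$ with $\|\nabla\eta_n\|_2\le\varepsilon2^{-n}/M_n$. By (3),
$$E_n\varphi-E_{n-1}\varphi=\eta_nD_n\in H^1_0(\Omega),\qquad\|\nabla(\eta_nD_n)\|_2\le\varepsilon2^{-n}\|\varphi\|_\infty .$$

On each compact subset of $\Omega$ the sequence $E_n\varphi$ is eventually constant in $n$. Its limit $E\varphi$ is therefore continuous in $\Omega$. Moreover $E\varphi-T\varphi\in H^1_0(\Omega)$, with the required bound. Explicitly,
$$E\varphi=\theta_0\,T\varphi+\sum_{n\ge1}\theta_n\,\Lambda_n\varphi,\qquad\theta_0=\prod_{k\ge1}(1-\eta_k),\quad\theta_n=\eta_n\prod_{k>n}(1-\eta_k).$$
The $\theta_n$ are nonnegative and sum to $1$. This gives the norm bound and the statement on positivity.

**Boundary values.** Let $x_l\in\Omega$ with $x_l\to z\in\Gamma$. Passing to subsequences, we may assume $w(x_l)\to\tau$.

If $\tau=0$, then $T\varphi(x_l)\to\varphi(z)$ by (16), and $\theta_n(x_l)\le\eta_n(x_l)\to0$ for each $n\ge1$.

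If $\tau>0$, then for each $k>1/\tau$ we have $\eta_k(x_l)=1$ for large $l$. So $\theta_n(x_l)\to0$ for each $n\ge0$.

In both cases (18) gives $E\varphi(x_l)\to\varphi(z)$. Thus $E\varphi$ extends continuously to $\overline\Omega$ with boundary values $\varphi$.

Finally, $\mathcal AE\varphi=\mathcal A(E\varphi-T\varphi)\in H^{-1}$ by (2). If $T\varphi\in H^1$, then $E\varphi$ is an extension of $\varphi$ in $C(\overline\Omega)\cap H^1$. The converse follows from Theorem 1(a). ∎

## 6. Proof of Theorem 3

The domain is a ball with a sequence of small holes. Around each hole, a weak drift rotates the phase of the Newtonian potential by $\pi$. A hole with zero boundary values then acts as a source instead of a sink.

In this section constants depend only on $d$. All indices are at least $J$, where $J$ is large.

**A harmonic function.** Put
$$r_j=2^{-j^2},\quad z_j=r_je_1,\quad\rho_j(y)=|y-z_j|,\quad p_j=\frac1j\Big(\frac{r_j}{\rho_j}\Big)^{d-2},$$
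$$h=1+\sum_{k\ge J}p_k,\qquad h_j=h-p_j,\qquad\alpha_j=h_j(z_j).$$
On $B(z_j,r_j/4)$ we have $\rho_k\approx\max(r_k,r_j)$ for $k\ne j$. So on this ball $h_j$ is harmonic, and
$$h_j\approx\alpha_j\approx1+\sum_{J\le k<j}\frac1k,\qquad|\nabla h_j|\lesssim\frac1{jr_j}.\tag{19}$$
In particular $1\le\alpha_j\lesssim\log j$ and $\alpha_j\to\infty$.

**The domain.** Put
$$\sigma_j=(j\alpha_j)^{-1/(d-2)},\qquad s_j=\sigma_jr_j,\qquad t_j=\sigma_j^{1/2}r_j,\qquad\ell_j=\log(t_j/s_j)\approx\log j .$$
Then $p_j=\alpha_j$ on $\{\rho_j=s_j\}$. For large $J$ we have $4s_j<t_j<r_j/4$ and $t_{j+1}<s_j$. Let
$$\Omega=B(0,1)\setminus\Big(\{0\}\cup\bigcup_j\overline{B(z_j,s_j)}\Big).$$
This set is open and connected, and its boundary is smooth except at $0$. The point $0$ is regular by Wiener's criterion, since $\sum_j(s_j/r_j)^{d-2}=\sum_j1/(j\alpha_j)=\infty$.

**The solution.** Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ near $(-\infty,0]$ and $0$ near $[1,\infty)$. On $Q_j=\{s_j<\rho_j<t_j\}$ put
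$$u=e^{i\vartheta_j}p_j+R_j,\qquad\vartheta_j=\pi\chi\Big(\frac{\log(\rho_j/s_j)}{\ell_j}\Big),\qquad R_j=h_j-\chi\Big(\frac{\rho_j}{s_j}-1\Big)(h_j-\alpha_j).$$
Elsewhere in $\Omega$ put $u=h$. Then $u$ is smooth on $\overline\Omega\setminus\{0\}$, and it vanishes on each sphere $\{\rho_j=s_j\}$. It is unbounded, because $u=h\gtrsim\alpha_j$ on $\{\rho_j=t_j\}$.

On $Q_j$ we have $p_j/\rho_j=(jr_j)^{-1}(r_j/\rho_j)^{d-1}\ge(jr_j\sigma_j)^{-1}$. So (19) gives
$$|\nabla R_j|+\rho_j|\Delta R_j|\lesssim(jr_j)^{-1}\le\sigma_jp_j/\rho_j .$$
Since $p_j$ is real and harmonic,
$$(d-2)\frac{p_j}{\rho_j}\le|\nabla(e^{i\vartheta_j}p_j)|\lesssim\frac{p_j}{\rho_j},\qquad|\Delta(e^{i\vartheta_j}p_j)|\lesssim\frac{p_j}{\ell_j\rho_j^2}.$$
For large $J$ it follows that $|\nabla u|\approx p_j/\rho_j$ and $|\Delta u|\lesssim p_j/(\rho_j^2\log j)$ on $Q_j$.

**The drift.** Define $c=\Delta u\,\overline{\nabla u}/|\nabla u|^2$ on $\bigcup_jQ_j$, and $c=0$ elsewhere. Then $-\Delta u+c\cdot\nabla u=0$ in $\Omega$. The drift is smooth in $\Omega$, because $\Delta u=0$ near each sphere $\{\rho_j=t_j\}$. On $Q_j$ we have $|c|\lesssim1/(\rho_j\log j)$.

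The intervals $(s_j,t_j)$ are disjoint, so the annuli $Q_j-z_j$ are disjoint. Comparing distribution functions with that of $1/|y|$ gives
$$\big\|c\,1_{\bigcup_{j\ge n}Q_j}\big\|_{L^{d,\infty}}\lesssim1/\log n\qquad(n\ge J).$$
Thus $c$ is a limit of bounded functions, and its norm is as small as we wish when $J$ is large. Coercivity then follows from the Sobolev–Lorentz inequality.

**The boundary data.** Let $\Phi=\zeta h$, where $\zeta\in C_c^\infty(\{|y|>\frac12\})$ equals $1$ near the unit sphere. On $\Omega$ we have $|\nabla u|\lesssim\sum_kp_k/\rho_k$. Hence
$$\|\nabla u\|_{L^2(\Omega)}\lesssim\sum_k\alpha_ks_k^{(d-2)/2}<\infty .$$
On the shell $\{2r_j<|y|<3r_j\}$ we have $|u|=h\lesssim\log j$. Multiply $u-\Phi$ by a cutoff that passes from $0$ to $1$ across this shell. The product is Lipschitz and vanishes on $\Gamma$, so it lies in $H^1_0(\Omega)$. Its gradient has norm at most $\|\nabla(u-\Phi)\|_2+Cr_j^{(d-2)/2}\log j$. Letting $j\to\infty$ gives $u-\Phi\in H^1_0(\Omega)$.

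Suppose that $\tilde u\in C_b(\Omega)\cap H^1_{\rm loc}(\Omega)$ is a solution with boundary limits $\Phi$ quasi everywhere. The Caccioppoli argument in the proof of Theorem 1(d) gives $[\tilde u]<\infty$. Since $c\in L^2$, we get $\Delta\tilde u=c\cdot\nabla\tilde u\in H^{-1}$. By (F5), $\tilde u-\Phi\in H^1_0$. Coercivity forces $\tilde u=u$, a contradiction.

**The Lorentz scale.** Sufficiency is Theorem 1, and the example above excludes $q_2=\infty$. For $q_1$ and $q_3$ we recall the standard logarithmic example. On $B(0,1/e)$ the function $u=(\log(1/|x|))^\epsilon$ is unbounded and lies in $1+H^1_0$. It solves
$$-\operatorname{div}(\nabla u+bu)=0\ \text{ with }b=-\nabla u/u,\qquad-\Delta u+Vu=0\ \text{ with }V=\Delta u/u .$$
For $0<\epsilon<1$ we have $|x||b|+|x|^2|V|\lesssim\epsilon/\log(1/|x|)$. So $b\in L^{d,s}$ and $V\in L^{d/2,s}$ for every $s>1$. For small $\epsilon$, both operators are coercive by Hardy's inequality. Hence Theorem 1(a) fails if $q_1>1$ or $q_3>1$. ∎
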